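# A Mayer–Vietoris proof of the Oh–Tanaka localization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Tanaka proved that, if the smooth and continuous singular complexes of a group $G$ are equivalent, then the category of smooth simplices of Milnor's space $BG$ localizes to $\operatorname{Sing}(BG)$. We give a short, elementary proof under the same hypotheses. It uses no universal bundle, no fibrations and no theorem of diffeology. Agreement of the two singular complexes is a local property, and $BG$ has an open cover whose finite intersections deform along straight lines onto powers of $G$.

## 1. Introduction

### The theorem

Let $\mathbb A^n=\{x\in\mathbb R^{n+1}:\sum x_i=1\}$ be the extended simplex, and let $\Delta^n\subset\mathbb A^n$ be the usual compact simplex. For a diffeological space $Z$, let $S^\infty Z$ be the simplicial set of smooth maps $\mathbb A^n\to Z$. For a topological space $Z$, put $S^0Z=\operatorname{Sing}(Z)$.

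A *face map* is an order-preserving injection $\delta:[m]\to[n]$. We also write $\delta$ for the induced maps $\mathbb A^m\to\mathbb A^n$ and $\Delta^m\to\Delta^n$, which insert zero coordinates.

For a simplicial set $X$, let $\mathcal C(X)$ be the category whose objects are all simplices of $X$, and in which a morphism $\tau\to\sigma$ is a face map $\delta$ with $\tau=\delta^*\sigma$. Oh and Tanaka's category of smooth simplices is
$$\operatorname{Simp}(Z)=\mathcal C(S^\infty Z).$$

Let $G$ be a group with a topology and a diffeology satisfying [OT, Assumption 3.1]:

- **(A1)** $G$ is a topological group and a diffeological group.
- **(A2)** Every smooth map $\mathbb A^n\to G$ restricts to a continuous map on $\Delta^n$.
- **(A3)** Restriction $S^\infty G\to S^0G$ is a homotopy equivalence.

Put $\Delta^\omega=\operatorname{colim}_n\Delta^n$, where $\Delta^n$ has the subset diffeology. Milnor's classifying space is
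$$BG=(\Delta^\omega\times G^{\mathbb N})/\sim .$$
Here $(t,g)\sim(t',g')$ means that $t=t'$ and that there is $c\in G$ with $g_i'=g_ic$ whenever $t_i>0$. As in [OT, §3.1], the colimit, product and quotient are formed both diffeologically and topologically.

**Theorem** ([OT, Theorem 1.1]). *Under (A1)–(A3), the last-vertex map $\lambda$ and the restriction map $\rho$,*
$$N\operatorname{Simp}(BG)\xrightarrow{\ \lambda\ }S^\infty BG\xrightarrow{\ \rho\ }\operatorname{Sing}(BG),$$
*are weak equivalences. Their composite exhibits $\operatorname{Sing}(BG)$ as the $\infty$-categorical localization of $\operatorname{Simp}(BG)$ at all its morphisms.*

### Previous proofs

The assertion about $\lambda$ is formal, and the substance lies in $\rho$. Oh and Tanaka treat $\rho$ by applying the five lemma to two long exact sequences of homotopy groups. This requires the following results, which they quote.

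1. The map $EG\to BG$ is a diffeological principal bundle [CW2, Theorem 5.3].
2. The functor $S^\infty$ takes such bundles to Kan fibrations [CW1, Propositions 4.28 and 4.30]. This rests in turn on the triviality of diffeological bundles over $\mathbb R^n$ [IZ, 8.19].
3. The space $EG$ is smoothly contractible [CW2, Corollary 5.5].
4. The topological counterparts of 1–3 hold.

Later work allows variations. Kihara showed that $S^\infty$ takes principal bundles to simplicial principal bundles [K2, Theorem 1.3]. This can replace item 2, but leaves the other inputs in place. There are also general descent theorems for $S^\infty$, proved using model structures on simplicial presheaves or $\infty$-topoi [BBP, Bu, P, C]. The argument in [OT] is the simplest previous proof that I know.

### What is new

The contribution is the proof. **Items 1–4 and the exact sequences are eliminated: they are neither quoted nor reproved.** The space $EG$ plays no part. In their place we use one subdivision argument, which is the same for smooth and continuous simplices, and one straight-line homotopy.

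Subdivision appears at first to be useless here. Every top-dimensional piece of a subdivided simplex extends affinely onto all of $\mathbb A^n$, so it has the same image as the original extended simplex. The remedy is the smooth map
$$r_k:\mathbb A^k\to\Delta^k,\qquad r_k(x)=\frac{(x_0^2,\dots,x_k^2)}{x_0^2+\dots+x_k^2}.$$
It satisfies
$$r_k\,\delta=\delta\, r_m\qquad\text{for every face map }\delta:[m]\to[k].\tag{1}$$
These maps do not commute with degeneracies, but $\operatorname{Simp}$ involves only face maps.

Several ingredients are old. The strategy follows the Mayer–Vietoris comparison of smooth and continuous singular homology [Br, §V.9]. The cover is Milnor's [M], and the view of his $BG$ as assembled from powers of $G$ goes back to Segal [S]. Lemma 2 and the continuous case of Lemma 3 are classical; compare [L, Tags 04RE and 012H]. The smooth case of Lemma 3 also follows from the descent theorems above, and Kihara has related local-to-global results for a different smooth singular complex [K1, §9]. We prove both lemmas directly.

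## 2. Conventions

Besides basic facts about CW complexes and quotient topologies, we use the following standard facts about simplicial sets.

- Weak equivalences are closed under finite products, coproducts and directed unions.
- *Gluing lemma* [GJ, §II.8]. Given two diagrams of the form $B\leftarrow A\hookrightarrow C$, a map between them that is a weak equivalence on all three terms induces a weak equivalence of pushouts.
- A weak equivalence from a simplicial set $X$ to a Kan complex exhibits that complex as the localization of $X$ at all edges [L, Tag 01MY].

A *mixed space* is a set with a diffeology and a topology such that every plot is continuous. Euclidean spaces and $\Delta^\omega$ are examples. Subsets, products and quotients of mixed spaces are mixed. For quotients, this holds because the plots are by definition the maps that locally lift to plots.

A *map* of mixed spaces is a function that is both smooth and continuous. A *homotopy* is a map $Z\times[0,1]\to Z'$. Restriction to $\Delta^n$ defines a natural map
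$$\rho:S^\infty Z\to S^0Z.$$
Call $Z$ **good** if $\rho$ is a weak equivalence.

**Lemma 1.** *Both $S^\infty$ and $S^0$ take homotopic maps to simplicially homotopic maps. Goodness is preserved by homotopy equivalences of mixed spaces and by finite products.*

*Proof.* Both functors preserve products. Both $S^\infty[0,1]$ and $S^0[0,1]$ contain an edge from $0$ to $1$, namely $(1-s,s)\mapsto\sin^2(\pi s/2)$. This gives the first assertion. The second follows by naturality of $\rho$. ∎

## 3. The category of simplices

The *fat realization* of a simplicial set $X$ is
$$\|X\|=\Big(\coprod_n X_n\times\Delta^n\Big)\Big/\big((\delta^*\sigma,x)\sim(\sigma,\delta x)\text{ for face maps }\delta\big).$$
It is a CW complex with one $n$-cell for each element of $X_n$. We write its points as $[\sigma,x]$.

A chain of morphisms in $\mathcal C(X)$ is determined by its face maps and its last object. Thus
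$$N_k\,\mathcal C(X)=\coprod_{[n_0]\hookrightarrow\cdots\hookrightarrow[n_k]}X_{n_k}.\tag{2}$$
The *last-vertex map* $\lambda:N\mathcal C(X)\to X$ sends a chain ending at $\sigma$ to $\theta^*\sigma$, where $\theta:[k]\to[n_k]$ takes $i$ to the image of $n_i\in[n_i]$.

**Lemma 2.** *For every $X$, the map $\lambda$ is a weak equivalence. It induces a natural homotopy equivalence $\|X\|\to|X|$.*

*Proof.* First let $X$ be the standard simplex $\Delta[n]$. The objects of $\mathcal C(X)$ are the nonempty weakly increasing words $w$ in the letters $0,\dots,n$, and the morphisms are embeddings as subwords. Appending the letter $n$ is a functor, and there are natural transformations
$$w\longrightarrow wn\longleftarrow n .$$
So $N\mathcal C(\Delta[n])$ is weakly contractible, and $\lambda$ is a weak equivalence in this case.

By (2), the functor $N\mathcal C$ preserves colimits and injections. An $n$-dimensional $X$ is the pushout of
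$$\operatorname{sk}_{n-1}X\longleftarrow\coprod\partial\Delta[n]\hookrightarrow\coprod\Delta[n].$$
The gluing lemma and induction on $n$ therefore prove the claim for finite-dimensional $X$. Taking the union of the skeleta proves it in general.

Formula (2) also shows that $N\mathcal C(X)$ is obtained by taking, for each $\sigma\in X_n$, the nerve of the poset of faces of $\Delta^n$, and gluing these along face maps. That nerve is the barycentric subdivision of $\Delta^n$. Hence $|N\mathcal C(X)|\cong\|X\|$ naturally. ∎

## 4. Goodness is local

**Lemma 3.** *Let $\mathcal U$ be an open cover of a mixed space $Z$, and let $S$ be $S^\infty$ or $S^0$. Then the inclusion*
$$S_{\mathcal U}Z:=\bigcup_{U\in\mathcal U}SU\ \subset\ SZ$$
*is a weak equivalence.*

*Proof.* We write the proof for $S=S^\infty$. For $S^0$, replace each $\mathbb A^n$ by $\Delta^n$.

We first construct, for each $\ell\ge1$, a deformation of $\|SZ\|$.

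*Subdivision.* Take the $\ell$-fold barycentric subdivision of each $\Delta^n$. Order the vertices of its simplices as usual, by the dimensions of the simplices whose barycentres they are. Each $k$-simplex then has a preferred affine parametrization $a:\Delta^k\to\Delta^n$. These parametrizations are closed under composition with face maps on either side. Define
$$T_n:\Delta^n\to\|S\mathbb A^n\|,\qquad T_n(a(y))=[\,a\,r_k,\ y\,].$$
The formulas agree on common faces, because (1) gives
$$[a\,r_k,\delta y]=[a\,r_k\,\delta,y]=[a\,\delta\, r_m,y].$$
So $T_n$ is well defined and continuous. It satisfies $T_n(\delta x)=\delta_*T_m(x)$ for every face map $\delta:[m]\to[n]$. The maps $x\mapsto[\mathrm{id},x]$ satisfy the same identity.

*The deformation.* Choose continuous maps $H_n:\Delta^n\times[0,1]\to\|S\mathbb A^n\|$, by induction on $n$, such that
$$H_n(x,0)=[\mathrm{id},x],\qquad H_n(x,1)=T_n(x),\qquad H_n(\delta x,s)=\delta_*H_m(x,s).$$
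These conditions prescribe $H_n$ on the boundary of the ball $\Delta^n\times[0,1]$. The prescriptions agree on overlaps, by the identities above and the inductive hypothesis. Since $\mathbb A^n$ is convex, $\|S\mathbb A^n\|$ is contractible by Lemmas 1 and 2. So an extension over the ball exists.

The third condition ensures that
$$H([\sigma,x],s)=\sigma_*H_n(x,s)$$
is a well-defined homotopy on $\|SZ\|$. It preserves each $\|SU\|$, hence also $\|S_{\mathcal U}Z\|$. It starts at the identity and ends at the map
$$T[\sigma,a(y)]=[\,\sigma a\,r_k,\ y\,].$$
The *whole* image of the extended simplex $\sigma a\,r_k$ lies in $\sigma(a(\Delta^k))$.

*Conclusion.* Let $f:(D^p,\partial D^p)\to(\|SZ\|,\|S_{\mathcal U}Z\|)$ be continuous, with $p\ge0$. Its image lies in finitely many cells $\sigma$, and each $\sigma|_{\Delta^n}$ is continuous. By the Lebesgue number lemma, we can choose $\ell$ so that, for these $\sigma$, every set $\sigma(a(\Delta^k))$ lies in a member of $\mathcal U$.

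Then $H$ deforms $f$, through maps of pairs, to a map $Tf$ with image in $\|S_{\mathcal U}Z\|$. Therefore $\|S_{\mathcal U}Z\|\subset\|SZ\|$ is a weak homotopy equivalence [H, §4.1]. Now apply Lemma 2. ∎

**Proposition 4.** *If a mixed space $Z$ has an open cover $\mathcal U$ by good subspaces, and $\mathcal U$ is closed under pairwise intersection, then $Z$ is good.*

*Proof.* We claim that, for all $U_1,\dots,U_m\in\mathcal U$, restriction
$$\bigcup_{j\le m}S^\infty U_j\longrightarrow\bigcup_{j\le m}S^0U_j$$
is a weak equivalence. For $m=1$ this is the hypothesis. For $m>1$ and either choice of $S$, the union is the pushout of the inclusions
$$\bigcup_{j<m}SU_j\longleftarrow\bigcup_{j<m}S(U_j\cap U_m)\longrightarrow SU_m .$$
The claim follows by induction and the gluing lemma. Passing to the directed union shows that $S^\infty_{\mathcal U}Z\to S^0_{\mathcal U}Z$ is a weak equivalence. By Lemma 3, so is $\rho$. ∎

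## 5. Proof of the theorem

**The group.** Let $\varphi:V\to G$ be a plot, with $V\subset\mathbb R^n$ open, and let $v\in V$. Choose a smooth open embedding $\psi:\mathbb A^n\to V$ with $v$ in the interior of $\psi(\Delta^n)$. By (A2), $\varphi\psi$ is continuous on $\Delta^n$, so $\varphi$ is continuous at $v$. Thus $G$ is a mixed space, and hence so is $BG$. By (A3) and Lemma 1, every finite power of $G$ is good.

**The cover.** For each nonempty finite $I\subset\mathbb N$, put
$$U_I=\{[t,g]\in BG:\ t_i>0\text{ for all }i\in I\}.$$
Its preimage $P_I\subset\Delta^\omega\times G^{\mathbb N}$ is open. So the $U_I$ form an open cover of $BG$, and $U_I\cap U_J=U_{I\cup J}$.

**The deformation of $U_I$.** Fix $j\in I$, and let $b\in\Delta^\omega$ be the barycentre of the face spanned by $I$. For $k\in G^{I\setminus\{j\}}$, let $\bar k\in G^{\mathbb N}$ be its extension by the identity element. Define
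$$\begin{aligned}
\pi&:U_I\to G^{I\setminus\{j\}}, & \pi[t,g]&=(g_ig_j^{-1})_{i\in I\setminus\{j\}},\\
\iota&:G^{I\setminus\{j\}}\to U_I, & \iota(k)&=[b,\bar k],\\
h&:U_I\times[0,1]\to U_I,\qquad & h([t,g],s)&=[(1-s)t+sb,\ g].
\end{aligned}$$

The function $\pi$ is well defined because $g_ig_j^{-1}$ is invariant under simultaneous right translation. The function $h$ is well defined because the support of $(1-s)t+sb$ contains $I$ and is contained in the support of $t$.

All three functions are smooth and continuous. This is clear for $\iota$. The formula for $\pi$ is smooth and continuous on $P_I$ by (A1). The formula for $h$ is smooth and continuous on $P_I\times[0,1]$, since it fixes $g$ and is polynomial on each $\Delta^n\times[0,1]$. Smoothness descends because plots lift locally. Continuity descends because $P_I\to U_I$ is a quotient map. For $h$ we have used that taking the product with the compact interval preserves topological colimits, including quotients.

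Finally,
$$\pi\iota=\mathrm{id},\qquad h([t,g],0)=[t,g],\qquad h([t,g],1)=[b,g]=\iota\pi[t,g].$$
So $U_I$ is homotopy equivalent, as a mixed space, to $G^{|I|-1}$. It is good by Lemma 1.

**Conclusion.** By Proposition 4, $BG$ is good, so $\rho$ is a weak equivalence. By Lemma 2, so is $\lambda$. Since $\operatorname{Sing}(BG)$ is a Kan complex, $\rho\lambda$ exhibits it as the localization of $\operatorname{Simp}(BG)$ at all morphisms. ∎

**Remark.** We used the topology on $BG$ specified in [OT]. Milnor's original convention gives the infinite join the coarsest topology making each $t_i$, and each $g_i$ on $\{t_i>0\}$, continuous, and then takes the quotient by $G$. The proof covers that convention too. This topology is coarser, so plots remain continuous, and the $U_I$ remain open. The formulas for $\pi$, $\iota$ and $h$ are continuous in the coordinates $t_i,g_i$, and they descend as before.
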